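\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remarkk}[theo]{Remark}
\newenvironment{rem}{\begin{remarkk}\rm}{\end{remarkk}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\length}{\mathrm{length}\,}
\newcommand{\qed}{\hspace*{\fill}$Q.E.D.$\par\medskip}

\begin{document}
\title{Canonical Embeddings of High Order\\ and Constant Hodge Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By Max Noether's theorem, the period map of a curve of genus at least three
is an immersion exactly when the canonical system separates two general
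points. For curves, therefore, the only obstruction to the infinitesimal
Torelli theorem is a degeneracy of the canonical map, and it shows at the
general point.

Griffiths' work on periods (\cite{grif}) led to the problem of finding the
analogue in higher dimension: does infinitesimal Torelli hold as soon as
the canonical bundle is sufficiently ample? There are positive answers
under cohomological hypotheses (\cite{lpw}), for hypersurfaces of high
degree (\cite{green}), and for abelian covers with sufficiently ample
building data (\cite{par2}). Criteria involving the quadrics of the
canonical space are given in \cite{rz} and \cite{reider}.

In the other direction, Bauer and Catanese (\cite{bc}) found components of
the moduli space of surfaces on which the period map of weight two has
fibres of positive dimension, although the general canonical map is a
birational morphism and an immersion outside a finite set. Garra and
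Zucconi (\cite{gz}) then gave surfaces with very ample canonical bundle
for which the differential of this period map has a kernel.

These results leave two ways to save the expected statement. One can use
the Hodge structures of all weights; the deformations exhibited in
\cite{bc} are in general detected in weight one. One can also ask the
canonical system to separate many points instead of two. We show that
Torelli still fails if one uses all weights, requires a very ample
canonical bundle, and requires moreover separation of arbitrarily high
order outside a subset of arbitrarily large codimension.

Let us fix the terminology. Let $X$ be a complex projective manifold of
dimension $n$. The periods of the Hodge structures $H^i(X)$, for all $i$,
define a map $\Phi$ on the Kuranishi space of $X$, which we call the
{\em total period map}. Its differential is the cup product
$$
d\Phi : H^1(X,T_X) \longrightarrow \bigoplus_{p,q}
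\Hom\bigl(H^q(X,\Omega^p_X),H^{q+1}(X,\Omega^{p-1}_X)\bigr).
$$
A line bundle $L$ {\em separates} a finite subscheme $Z$ if
$H^0(X,L)\to H^0(Z,L|_Z)$ is onto. It is {\em $k$-very ample} on an open
set $U$ if it separates every subscheme of $U$ of length at most $k+1$.
When no open set is mentioned, $U=X$; thus $1$-very ample means very
ample.

Our main result is the following.

\begin{theo}\label{main}
For every $m\geq 2$ there is a family of smooth projective varieties of
dimension $2m$, each member $X$ of which has the following properties:\\
1) $K_X$ is very ample;\\
2) for $0\leq r\leq m-1$, $K_X$ is $(2^{m-r-1}-1)$-very ample outside a
Zariski closed subset of codimension at least $r+1$;\\
3) the Kuranishi space of $X$ is smooth, and all small deformations of $X$
belong to the family;\\
4) the fibres of the total period map have positive dimension at every
point of the Kuranishi space.
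\end{theo}

\begin{cor}\label{allk}
For every $k\geq 1$ there is a smooth projective variety whose canonical
bundle is very ample, and $k$-very ample outside a subset of codimension
at least $k$, whose Kuranishi space is smooth, and whose total period map
has fibres of dimension at least $k$ at every point.
\end{cor}

So there is no analogue of Noether's criterion which is uniform in the
dimension. If $k(n)$-very ampleness of $K_X$ on a dense open set implies
local Torelli in dimension $n$, even only at the general point of the
moduli space, then $k(n)$ has to grow exponentially. Nor can the failure
be attributed to a covering family of curves of small gonality
(remark \ref{gonality}).

In one exceptional case the construction yields separation of high order
on the whole variety.

\begin{theo}\label{thirty}
There are families of smooth projective fourfolds with $30$-very ample
canonical bundle which satisfy 3) and 4) of theorem \ref{main}.
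\end{theo}

The idea is simple. If a finite abelian group $G$ acts on $X$, the
cohomology of $X$ is spanned by that of the quotients $X/\ker\chi$, where
$\chi$ runs over the characters. We arrange that $X$ moves while none of
these quotients does. Our $X$ is a $(\ZZ/2)^n$-cover of the $n$-th power
of an elliptic curve, branched along translates of abelian divisors. We
displace the branch divisors in a way which is not a translation, but which
agrees with a translation on the part of the branch locus belonging to any
one character.

The smallest instance of this is contained in the threefold with
$\chi(\hol)=0$ of Ein and Lazarsfeld (\cite{el}, example 1.13), which Chen,
Debarre and Jiang extended to an odd number of factors (\cite{cdj},
example 4.1); see remark \ref{el}. The varieties one obtains from those
examples are covered by curves of gonality at most $8$. The essential step
here is to find arrangements which admit such a displacement and for which
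almost all characters have an ample branch divisor. An uncertainty
principle then converts this into positivity of the canonical system.

Finally, if one considers only the periods of $n$-forms, and admits double
points on the canonical model, then no exceptional set is needed and the
examples can be simply connected.

\begin{theo}\label{fermat}
For every $k\geq 1$ there is a $k$-dimensional family, with injective
Kodaira--Spencer map, of simply connected projective manifolds of
dimension $n=k+2$ with nef and big canonical bundle, such that:\\
1) the canonical model $Y$ has only transversal singularities of type $A$,
and $K_Y=kH$ with $H$ very ample;\\
2) the subspace $H^{n,0}\subset H^n(\,\cdot\,,\CC)$ is locally constant.
\end{theo}

We do not settle whether infinitesimal Torelli can fail for a smooth
variety whose canonical bundle is $k$-very ample {\em everywhere}, with
$k\geq 31$. Neither do we exclude a positive theorem in which the required
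order depends on the dimension.

Section 2 contains the principle by which symmetry makes the periods
constant. In section 3 we construct the covers and study their canonical
system. In section 4 we compute their deformations and complete the proof
of theorem \ref{main}. Theorems \ref{thirty} and \ref{fermat} are proven in
sections 5 and 6.

\section{Constant quotients force constant periods}

In \cite{bc} a group is used to discard part of the cohomology, by passing
to the invariants. We keep all the eigenspaces, and make each of them
constant for a reason of its own.

\begin{lemma}\label{principle}
Let $\X\to\Delta$ be a smooth projective family over a disc, and let a
finite abelian group $G$ act on $\X$ over $\Delta$. Assume that, for every
character $\chi$ of $G$, the family $\X/\ker\chi\to\Delta$ is isomorphic to
a product. Then the Hodge filtration of $H^i(X_t,\CC)=H^i(X_0,\CC)$ is
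independent of $t$, for every $i$.
\end{lemma}

{\em Proof.} Fix $\chi$ and set $Y:=X_0/\ker\chi$. By assumption there is a
holomorphic map $q:\X\to Y$ whose restriction $q_t$ to $X_t$ is the quotient
by $\ker\chi$. The map $q_t^*:H^i(Y,\CC)\to H^i(X_t,\CC)$ does not depend on
$t$, and its image is the space of invariants under $\ker\chi$. It is a
morphism of mixed Hodge structures, hence strict. Therefore
$$
F^pH^i(X_t,\CC)\cap H^i(X_t,\CC)^{\ker\chi}=q_t^*F^pH^i(Y,\CC)
$$
does not depend on $t$. Since $F^pH^i(X_t,\CC)$ is $G$-stable, it is the sum
of these subspaces as $\chi$ varies. \qed

In this situation the $X_t$ have the same differentiable type, and their
integral cohomology rings are isomorphic compatibly with the Hodge
decompositions and with the canonical classes.

\section{Covers of a power of an elliptic curve}

We begin with the combinatorial data.

\begin{definition}\label{system}
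A {\em unimodular system} is a finite family $(\ell_e)_{e\in I}$ of nonzero
linear forms $\ZZ^n\to\ZZ$, spanning $(\QQ^n)^*$, such that any $n$ linearly
independent ones form a basis of $(\ZZ^n)^*$. For $\chi\in(\ZZ/2)^n$ we set
$$
I(\chi):=\{e\in I : \ell_e(\chi)\equiv 1 \bmod 2\}.
$$
The {\em rank} of $\chi$ is the dimension of the $\QQ$-span of the $\ell_e$
with $e\in I(\chi)$.

A vector $\delta\in\ZZ^I$ is an {\em invisible displacement} if\\
a) for every $\chi$ there is $v_\chi\in\ZZ^n$ with $\ell_e(v_\chi)=\delta_e$
for all $e\in I(\chi)$;\\
b) there is no $v\in\CC^n$ with $\ell_e(v)=\delta_e$ for all $e\in I$.
\end{definition}

Every independent subfamily extends to a $\ZZ$-basis chosen among the
$\ell_e$. In particular it stays independent modulo $2$.

Let $E$ be an elliptic curve and $A:=E^n$. Each $\ell_e$ defines a surjective
homomorphism $\ell_e:A\to E$ with connected fibres. Fix $d\geq 3$. For each
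$e$ choose a line bundle $M_e$ of degree $d$ on $E$, and a section $\theta_e$
of $M_e^2$ whose divisor $S_e$ is reduced. Set
$$
D_e:=\ell_e^*S_e,\qquad D:=\sum_{e\in I}D_e,\qquad
F(a):=\{e : a\in D_e\}\quad (a\in A).
$$
We always assume:
\begin{center}
$(*)$ \ for every $a\in A$, the forms $\ell_e$, $e\in F(a)$, are linearly
independent.
\end{center}
This says that $\sum c_es_e\neq 0$ for every minimal integral relation
$\sum c_e\ell_e=0$ and every choice of points $s_e\in S_e$. It is an open and
dense condition on the $S_e$, and it implies that $D$ has simple normal
crossings.

For $\chi\in(\ZZ/2)^n$ let
$$
L_\chi:=\bigotimes_{e\in I(\chi)}\ell_e^*M_e .
$$
The set $I(\chi+\psi)$ is the symmetric difference of $I(\chi)$ and $I(\psi)$.
So multiplication by $\prod_{e\in I(\chi)\cap I(\psi)}\theta_e$ gives maps
$L_\chi^{-1}\otimes L_\psi^{-1}\to L_{\chi+\psi}^{-1}$, and these define a
finite flat cover
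$$
\pi: X:=\mathrm{Spec}\bigoplus_{\chi}L_\chi^{-1}\longrightarrow A .
$$
It is an abelian cover in the sense of \cite{par1}, whose group $G$ has
$(\ZZ/2)^n$ as its group of characters. We call $X$ a {\em cover associated
to the system}.

We shall need its local form. Let $a\in A$ and $F:=F(a)$. The map
$(\ell_e)_{e\in F}:(\ZZ/2)^n\to(\ZZ/2)^F$ is onto. Let $N$ be its kernel and
choose a splitting, so that characters are written $\chi=(\alpha,\nu)$ with
$\alpha\subset F$ and $\nu\in N$. Near $a$ we trivialize the $\ell_e^*M_e$
and extract square roots of the units $\theta_e$, $e\notin F$. We obtain
\begin{equation}\label{local}
\pi_*\hol_X\cong \hol_A[z_e : e\in F]/(z_e^2-\theta_e)\otimes_\CC\CC[N],
\end{equation}
where $L_\chi^{-1}$ is generated by $w_\chi:=z^\alpha\nu$, with
$z^\alpha:=\prod_{e\in\alpha}z_e$. The $\theta_e$, $e\in F$, are part of a
system of local coordinates, so $X$ is smooth. It is connected, because for
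$\chi\neq 0$ the set $I(\chi)$ is not empty and $H^0(L_\chi^{-1})=0$.
Finally, as $K_A$ is trivial, duality for $\pi$ gives an isomorphism of
$\pi_*\hol_X$-modules
\begin{equation}\label{dual}
\pi_*K_X\cong \mathcal{H}om_{\hol_A}(\pi_*\hol_X,\hol_A)=\bigoplus_\chi L_\chi .
\end{equation}

Write $E$ as a quotient of $\CC$. Given $\delta\in\ZZ^I$ and a small
$t\in\CC$, let $X_t$ be the cover obtained after translating each triple
$(M_e,\theta_e,S_e)$ by $\delta_et$.

\begin{theo}\label{constant}
If $\delta$ is an invisible displacement, the Hodge structures of $X_t$ are
constant in all weights.
\end{theo}

{\em Proof.} For $\chi=0$ the quotient $X_t/\ker\chi$ is $A$. For
$\chi\neq 0$ it is the double cover of $A$ defined by the translated pairs
$(M_e,\theta_e)$ with $e\in I(\chi)$. For these indices
$$
\ell_e(a+tv_\chi)=\ell_e(a)+\delta_et .
$$
Hence the translation of $A$ by $tv_\chi$ lifts to an isomorphism
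$X_0/\ker\chi\to X_t/\ker\chi$, which is holomorphic in $t$. Lemma
\ref{principle} applies. \qed

Condition b) will ensure that $X_t$ really moves (proposition \ref{moduli}).
We now give the main example.

Let $n=2m$, with $m\geq 2$, and let $x_1,\dots,x_m,y_1,\dots,y_m$ be the
coordinates of $\ZZ^n$. We denote by $\Sigma_m$ the system of the $m^2+2m$
forms
$$
x_i,\qquad y_j,\qquad x_i-y_j\qquad (1\leq i,j\leq m).
$$
They correspond to the edges of the graph obtained by joining one extra
vertex to all the vertices of the complete bipartite graph $K_{m,m}$. An
independent set of $n$ forms corresponds to a spanning tree, and each
coordinate is a signed sum of forms along a path of the tree. So $\Sigma_m$
is unimodular.

\begin{prop}\label{graph}
1) The vector $\delta$ with value $1$ on the forms $x_i$, and value $0$ on all
the others, is an invisible displacement for $\Sigma_m$.\\
2) Fewer than $2^{m+1}$ of the $2^{2m}$ characters have rank less than $2m$.
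\end{prop}

{\em Proof.} Represent $\chi$ by a vector with coordinates $x_i=\xi_i$,
$y_j=\eta_j$ in $\{0,1\}$.

1) Let $v_\chi$ have coordinates $x_i=\xi_i$, $y_j=1-\eta_j$. If $x_i$ belongs
to $I(\chi)$, its value on $v_\chi$ is $\xi_i=1$. If $y_j$ belongs to
$I(\chi)$, its value is $1-\eta_j=0$. If $x_i-y_j$ belongs to $I(\chi)$, then
$\xi_i+\eta_j=1$, and its value is $\xi_i-1+\eta_j=0$. This proves a).
Condition b) holds because $x_1,y_1,x_1-y_1$ cannot take the values $1,0,0$
at the same vector.

2) Suppose $\xi_{i_0}=\eta_{j_0}=1$ for some $i_0,j_0$. For each $i$, the set
$I(\chi)$ contains either $x_i$, or both $x_i-y_{j_0}$ and $y_{j_0}$. So its
span contains all the $x_i$, and likewise all the $y_j$. There remain the
characters with $\xi=0$ or $\eta=0$, whose number is $2^{m+1}-1$. \qed

In the language of graphs, $\delta$ has sum zero along every even cycle but
not along the triangles. The existence of such weights is the theme of
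Gerards' orientation theorem (\cite{ger}), which we do not need.

\begin{theo}\label{positive}
Let $X$ be a cover associated to $\Sigma_m$, with $d>2^{m-1}$. Then:\\
1) $K_X$ is very ample;\\
2) for $0\leq r\leq m-1$, $K_X$ separates every subscheme of length at most
$2^{m-r-1}$ of the open set
$$
U_r:=\{p\in X : |F(\pi(p))|\leq r\},
$$
and the complement of $U_r$ has codimension at least $r+1$.
\end{theo}

{\em Proof.} We first note two facts valid for any unimodular system. All
the $L_\chi$ are globally generated, since the $M_e$ are. Moreover,
\begin{equation}\label{sep}
\mbox{if $\chi$ has rank $n$, then $L_\chi$ separates all subschemes of
length $\leq d-1$.}
\end{equation}
Indeed, a basis contained in $I(\chi)$ identifies $A$ with $E^n$, and
$L_\chi$ with an external product of $n$ bundles of degree $d$, tensored with
a globally generated bundle. A subscheme of length at most $d-1$ lies in the
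product of its $n$ projections. Each projection is separated by a bundle of
degree $d$ on $E$, and K\"unneth's formula gives (\ref{sep}).

1) Let $Z\subset X$ have length two. If $Z$ lies in a scheme theoretic fibre
of $\pi$, it is separated by $K_X$, because $\pi_*K_X$ is globally generated
by (\ref{dual}).

Otherwise $\pi$ maps $Z$ isomorphically onto its image. Let $p\in Z$ and
$a=\pi(p)$. Extend $F=F(a)$ to a basis, and let $\chi$ be the character on
which all the forms of this basis are odd. Then $\chi$ has rank $n$, so
$L_\chi$ is very ample. In the notation of (\ref{local}) we have
$w_\chi=z^F\nu$ for some $\nu\in N$. On the algebra of the fibre
$$
B_a=\CC[z_e : e\in F]/(z_e^2)\otimes\CC[N]
$$
consider the pairing given by the coefficient of $z^F\nu$ in a product. In
the monomial basis its matrix is a permutation matrix, so it is
nondegenerate. This means that a local generator of the summand $L_\chi$ of
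(\ref{dual}) generates $K_X$ at all points over $a$.

If $Z$ is supported at $p$, it follows that $H^0(L_\chi)$ already maps onto
$K_X|_Z$. If $Z=\{p,p'\}$, a section of $L_\chi$ vanishing at $\pi(p')$ but
not at $a$ gives a canonical form vanishing at $p'$ but not at $p$. Exchanging
the two points, we conclude.

2) The assertion on the codimension follows from $(*)$. For the rest we use
the following

\begin{lemma}\label{uncertainty}
Let $X$ be a cover associated to any unimodular system, and let $b$ be the
number of characters of rank less than $n$. Let $Z\subset X$ be a subscheme of
length at most $d-1$ which is not separated by $K_X$. Then:\\
1) there is a point $a\in\pi(Z)$ such that
$\length Z\geq 2^{\,n-|F(a)|}/b$;\\
2) if every nonzero character has rank $n$, then $\length Z\geq 2^{n+1}$.
\end{lemma}

Grant the lemma for a moment, and let $Z\subset U_r$ have length at most
$2^{m-r-1}\leq d-1$. By proposition \ref{graph} we have $b<2^{m+1}$. If $Z$
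were not separated, its length would be at least
$2^{2m-r}/b>2^{m-r-1}$, a contradiction. \qed

{\em Proof of lemma \ref{uncertainty}.} Let $T\subset A$ be the scheme
theoretic image of $Z$. Its length is at most that of $Z$. Let $R$ be the
Artin algebra of $T$, let $R^\vee$ be its $\CC$-linear dual, and let $B$ be
the algebra of $\pi^{-1}(T)$. Then $B$ is a free $R$-module with basis
$(w_\chi)$. By (\ref{dual}), the space of sections of $K_X$ on $\pi^{-1}(T)$
is $\Hom_R(B,R)$. Its $\CC$-linear dual is the $B$-module
$$
B\otimes_RR^\vee=\bigoplus_\chi w_\chi R^\vee ,
$$
which contains $H^0(K_X|_Z)^\vee$ as a submodule.

By hypothesis this submodule has a nonzero element
$\lambda=\sum w_\chi\lambda_\chi$ which vanishes on $H^0(X,K_X)$. Thus
$$
\length Z\geq\dim_\CC B\lambda .
$$
Since $H^0(X,K_X)$ is the direct sum of the spaces $H^0(A,L_\chi)$, each
$\lambda_\chi$ vanishes on the image of $H^0(A,L_\chi)$ in
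$L_\chi|_T\cong R$. By (\ref{sep}), $\lambda_\chi=0$ whenever $\chi$ has
rank $n$.

1) The $R$-module $R\lambda$ contains a nonzero element $\mu$ annihilated by
the maximal ideal of some point $a\in T$. The elements of $R^\vee$ annihilated
by this ideal are the multiples of the evaluation $\mathrm{ev}_a$. So
$\mu=f\cdot\mathrm{ev}_a$, where $f\in B_a$ is a nonzero linear combination of
at most $b$ of the $w_\chi$, and $B\mu$ is isomorphic to the ideal $B_af$.

Write $f=\sum_{\alpha\subset F}z^\alpha f_\alpha$, with $F=F(a)$ and
$f_\alpha\in\CC[N]$. Choose $\alpha$ minimal for inclusion among those with
$f_\alpha\neq 0$. Then $z^{F\setminus\alpha}f=z^Ff_\alpha$, whence
$$
\dim B_af\geq\dim\CC[N]f_\alpha .
$$
The support of $f_\alpha$ in $N$ has at most $b$ elements. Choose translates
of $f_\alpha$ one after the other, each having in its support an element of
$N$ not yet covered, until $N$ is covered. These translates are linearly
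independent, and there are at least $|N|/b$ of them. (This is the standard
uncertainty principle for finite abelian groups, cf. \cite{ds}.) As
$|N|=2^{n-|F|}$, assertion 1) follows.

2) Now $\lambda=w_0\lambda_0$ with $w_0=1$, so that
$B\lambda=\bigoplus_\chi w_\chi R\lambda_0$ has dimension
$2^n\dim R\lambda_0$. If $R\lambda_0$ had dimension one, $\lambda_0$ would be a
nonzero multiple of an evaluation. But $\lambda_0$ vanishes on the constants
$H^0(A,L_0)$. Hence $\dim R\lambda_0\geq 2$. \qed

\begin{rem}\label{el}
The system $\Sigma_1=\{x,y,x-y\}$ has an invisible displacement too. When $t$
runs through the whole of $E$, the functions $x-t$, $y$, $x-y$ are coordinates
on $A\times E$, and the total space of the family $X_t$ is the quotient of a
product of three double covers of $E$ by the diagonal involution. This is the
threefold of Ein and Lazarsfeld. Its analogues with an odd number of factors
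correspond to the graph consisting of a single odd cycle. In those cases
fixing all but two of the forms gives a covering family of curves of degree
at most $4$ over $E$. This is why we need a highly connected graph.
\end{rem}

\begin{rem}
For the systems $\Sigma_m$, $m\geq 2$, the exceptional set cannot be dropped.
The character $\chi$ with $\xi=(0,1,\dots,1)$ and $\eta=0$ has rank $n-1$.
Intersecting components of $n-1$ independent divisors $D_e$, $e\in I(\chi)$,
we get an elliptic curve on which $L_\chi$ is trivial. For general points
$a,a'$ of this curve, $w_\chi(\mathrm{ev}_a-\mathrm{ev}_{a'})$ is, with a
suitable normalization of $w_\chi$, a linear relation among the four points of
$X$ lying over them.
\end{rem}

\section{Moduli and fibres of the period map}

It remains to see that an invisible displacement changes $X$, and that our
covers fill an open subset of the moduli space. Both facts come from the
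eigenspace decomposition of the tangent sheaf, as in \cite{par1} and
\cite{fp}.

Call a unimodular system {\em connected} if the only endomorphisms of
$(\CC^n)^*$ having all the $\ell_e$ as eigenvectors are the scalars.

\begin{prop}\label{moduli}
Let $X$ be a cover associated to a connected unimodular system in which every
nonzero character has rank at least two. Then:\\
1) $h^1(X,T_X)=2d\,|I|-n+1$;\\
2) the Kuranishi space of $X$ is smooth, and every small deformation of $X$ is
obtained by varying $E$ and the divisors $S_e$;\\
3) if $\delta$ is an invisible displacement, the Kodaira--Spencer class of the
family $X_t$ is nonzero.
\end{prop}

{\em Proof.} If $\theta=z^2$, then $\partial_z=2z\,\partial_\theta$ and
$z\,\partial_z=2\theta\,\partial_\theta$. From (\ref{local}) we therefore get
$$
\pi_*T_X=\bigoplus_\chi
T_A\Bigl(-\log\sum_{e\notin I(\chi)}D_e\Bigr)\otimes L_\chi^{-1}.
$$
Denote the summands by $\mathcal{T}_\chi$. Each component $C$ of $D$ has
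trivial normal bundle, so there are exact sequences
\begin{equation}\label{seq}
0\to\mathcal{T}_\chi\to T_A\otimes L_\chi^{-1}\to
\bigoplus_{e\notin I(\chi)}\ \bigoplus_{C\subset D_e}L_\chi^{-1}|_C\to 0 .
\end{equation}

Let $\chi\neq 0$. Then $L_\chi$ is the pull back of an ample bundle from a
quotient of $A$ whose dimension is the rank of $\chi$, hence at least two. It
follows that $H^1(A,L_\chi^{-1})=0$. It also follows that $L_\chi|_C$ is nef
and not numerically trivial, so that $H^0(L_\chi^{-1}|_C)=0$. Since $T_A$ is
trivial, (\ref{seq}) gives $H^1(\mathcal{T}_\chi)=0$. Thus
$$
H^1(X,T_X)=H^1(A,T_A(-\log D)).
$$
Local trivializations of a family of pairs $(A,D)$ lift to the covers. So this
equality identifies the Kodaira--Spencer class of a family of covers with that
of the corresponding family of pairs.

For $\chi=0$ the sequence (\ref{seq}) yields
$$
\CC^n\stackrel{\rho}{\longrightarrow}\bigoplus_{e\in I}\CC^{S_e}
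\longrightarrow H^1(X,T_X)\longrightarrow H^1(A,T_A)
\stackrel{\tau}{\longrightarrow}\bigoplus_CH^1(C,\hol_C).
$$
The second arrow is the Kodaira--Spencer map for the motions of the points of
the $S_e$. The vector $\rho(v)$ has entry $\ell_e(v)$ at each point of $S_e$.
In particular $\rho$ is injective. The family $X_t$ corresponds to the vector
with entry $\delta_e$ at each point of $S_e$. By condition b) this is not in
the image of $\rho$, which proves 3).

Using the integral basis of $\ZZ^n$, identify $H^1(A,T_A)$ with the space of
$n\times n$ matrices. For $C\subset D_e$, the $C$-component of $\tau(\varphi)$
is the restriction of $\ell_e\circ\varphi$ to $\ker\ell_e$. So
$\tau(\varphi)=0$ if and only if every $\ell_e$ is an eigenvector of the
transpose of $\varphi$. By connectedness $\ker\tau$ is the line of scalar
matrices. This proves 1).

This line is spanned by the class of the deformation of $A=E^n$ induced by a
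deformation of $E$. Let now $E$ and the points of the $S_e$ vary, and carry
along the square roots $M_e$ of $\hol_E(S_e)$. We get a family of covers over a
smooth base whose Kodaira--Spencer map is onto $H^1(X,T_X)$. Hence the
Kuranishi space is smooth and this base maps submersively to it, which is 2).
\qed

We can now put the results together.

\medskip

{\em Proof of theorem \ref{main}.} Take the covers associated to $\Sigma_m$,
for a fixed $d>2^{m-1}$. Assertions 1) and 2) are theorem \ref{positive}.

The system is connected: if $x_i$, $y_j$ and $x_i-y_j$ are eigenvectors, they
have the same eigenvalue. If $\chi\neq 0$, some coordinate is odd on $\chi$,
say $x_i$. Then one of $y_1$ and $x_i-y_1$ is odd as well, so $\chi$ has rank
at least two. Proposition \ref{moduli} applies and gives 3).

Every point of the Kuranishi space corresponds to a cover of the same kind.
The displacement of proposition \ref{graph} gives a curve through this point.
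The curve is not constant by proposition \ref{moduli}, 3), and $\Phi$ is
constant along it by theorem \ref{constant}. This is 4). \qed

{\em Proof of corollary \ref{allk}.} Let $X$ be as in theorem \ref{main} with
$m=2k$, and let $U:=U_{k-1}$. Then $K_X$ separates the subschemes of $U$ of
length at most $2^k$, and $2^k\geq k+1$. Consider the product $X^k$. Its
canonical bundle is very ample. It is $k$-very ample on $U^k$, by the argument
used for (\ref{sep}), and the complement of $U^k$ has codimension at least
$k$. Since $H^0(X,T_X)=0$, K\"unneth's formula shows that the Kuranishi space
of $X^k$ is the product of those of the factors. The Hodge structures stay
constant when the $k$ factors are displaced independently. \qed

\begin{rem}\label{gonality}
If the canonical bundle of a projective manifold is $p$-very ample on a dense
Zariski open set, the curves of any covering family have gonality at least
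$p+2$ (\cite{bdelu}, theorem 1.10). For the varieties of theorem \ref{main}
this gonality is therefore larger than $2^{m-1}$.

Also, for fixed $j$, the length $\binom{2m+j}{j}$ of the $j$-th infinitesimal
neighbourhood of a point grows only polynomially in $m$. So, for $m$ large,
$K_X$ separates $j$-jets outside a subset of any prescribed codimension.
\end{rem}

\section{Fourfolds from magic squares}

By lemma \ref{uncertainty}, 2), there is no exceptional set if all the nonzero
characters have maximal rank. We exhibit a system of rank four which has this
property and still admits an invisible displacement.

Let $\Lambda\cong\ZZ^4$ be the lattice of integral $3\times 3$ matrices whose
rows and columns all have sum zero. Let $\ell_{ij}:\Lambda\to\ZZ$ be the nine
entries.

\begin{prop}\label{magic}
The $\ell_{ij}$ form a connected unimodular system in which every nonzero
character has rank $4$. The identity matrix is an invisible displacement.
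\end{prop}

{\em Proof.} View the nine positions as the edges of the graph $K_{3,3}$, whose
vertices are the rows and the columns. Then $\Lambda$ is the lattice of cycles
of this graph. A set of entries spans the dual space exactly when no nonzero
cycle is supported on the complementary edges, that is, when these edges form
a forest. In particular four entries are independent exactly when the other
five form a spanning tree. In this case the four fundamental cycles of the tree
are, up to sign, a dual basis in $\Lambda$. So the system is unimodular.

The three entries of a row, or of a column, are pairwise independent and have
sum zero. If they are eigenvectors of an endomorphism, they have the same
eigenvalue. So the system is connected.

The characters are the $16$ matrices modulo $2$ with even row and column sums.
Let $J$ be the complement of $I(\chi)$. It has an odd number of positions in
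each row and in each column. The $16$ possibilities for $J$ are:
\begin{itemize}
\item all nine positions, for $\chi=0$;
\item the support of one of the six permutation matrices;
\item one of the nine unions of a row and a column.
\end{itemize}
In the last two cases $J$ is a forest, so $\chi$ has rank $4$.

Let $\delta$ be the identity matrix. Its row sums are not zero, which gives b).
To prove a), it is enough to find an integral matrix $P$ supported on $J$ with
all row and column sums equal to $1$; we then take $v_\chi:=\delta-P$. In the
first two cases a permutation matrix will do. In the third case we take, up to
permutations of the rows and of the columns,
$$
P=\begin{pmatrix}-1&1&1\\ 1&0&0\\ 1&0&0\end{pmatrix}.
$$
\qed

{\em Proof of theorem \ref{thirty}.} Let $X$ be a cover associated to this
system, with $d\geq 32$. By lemma \ref{uncertainty}, 2), $K_X$ separates every
subscheme of length at most $31$; that is, it is $30$-very ample. The other
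assertions follow from proposition \ref{moduli} and theorem \ref{constant}, as
in the proof of theorem \ref{main}. \qed

\begin{rem}
These fourfolds have $18d-3$ moduli. The order $30$ is exact for them: the
trace of a canonical form is a constant form on $A$, so the $32$ points of two
general fibres of $\pi$ are dependent.

On the lattice of matrices whose row and column sums are all equal, the nine
entries and the common sum represent $R_{10}$, the exceptional matroid in
Seymour's decomposition of regular matroids (\cite{sey}). We have made no use
of this fact.
\end{rem}

\section{A simply connected series of examples}

In this section only the periods of forms of top degree are considered. The
source of the examples is classical. Certain eigenspaces in the cohomology of
cyclic covers of $\PP^1$ consist entirely of holomorphic forms, and hence are
flat (\cite{dm}); Catanese and Dettweiler used such flat summands in
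\cite{cd}. We construct varieties whose whole canonical system is of this kind.

Let $k\geq 1$, $N:=k+3$ and $d:=N+k$. For distinct points
$a_1,\dots,a_N\in\CC$ let $Y_a\subset\PP^1\times\PP^{N-1}$ be the hypersurface
of bidegree $(N-1,d)$ with equation
$$
\sum_{j=1}^N w_j^d\prod_{i\neq j}(x-a_i)=0 .
$$
Its dimension is $n=k+2$. By adjunction $K_{Y_a}=\hol(k,k)$, which is $k$
times the very ample bundle $\hol(1,1)$.

\medskip

{\em Proof of theorem \ref{fermat}.} The fibres of $Y_a\to\PP^1$ over the
points other than the $a_j$, including $\infty$, are smooth Fermat
hypersurfaces. Near the fibre over $a_j$ the equation reads
$$
w_j^d+(x-a_j)\,h=0,\qquad h:=\sum_{i\neq j}\frac{w_i^d}{x-a_i}.
$$
The singular points are those with $w_j=x-a_j=h=0$, and there these three
functions are part of a system of local coordinates. So the singularities are
transversal of type $A_{d-1}$.

Blowing up the singular locus repeatedly we obtain a crepant resolution
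$X_a\to Y_a$. These resolutions form a smooth projective family, and local
isomorphisms of the $Y_a$ lift to them. The bundle $K_{X_a}$ is nef and big,
with canonical model $Y_a$. By the Lefschetz theorem $Y_a$ is simply connected.
Resolving quotient singularities does not change the fundamental group
(\cite{kol}, theorem 7.8), so $X_a$ is simply connected too.

Let $f:X_a\to\PP^1$ be the projection, and set
$$
\Theta:=T_{\PP^1}(-a_1-\dots-a_N)\cong\hol_{\PP^1}(-k-1).
$$
In the multivalued coordinates $u_j:=w_j(x-a_j)^{-1/d}$ the equation becomes
$\sum u_j^d=0$. Keeping the $u_j$ fixed, we lift $\partial_x$ to the rational
vector field
$$
\widetilde\partial:=\partial_x+\frac1d\sum_j\frac{w_j\,\partial_{w_j}}{x-a_j},
$$
which is tangent to $Y_a$. The field $(x-a_j)\widetilde\partial$ is regular
over $a_j$. The field $x^2\widetilde\partial$ is regular over $\infty$, as one
sees by subtracting a multiple of the Euler field. So we get a homomorphism
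$\sigma:\Theta\to f_*T_{X_a}$, and from it a map
$$
\kappa:H^1(\PP^1,\Theta)\longrightarrow H^1(\PP^1,f_*T_{X_a})
\subset H^1(X_a,T_{X_a}).
$$

{\bf Claim 1.} $\kappa$ is the Kodaira--Spencer map for the variation of the
pointed line $(\PP^1;a_1,\dots,a_N)$.

Let $a'$ be close to $a$. Trivialize the family of pointed lines locally by
maps $\varphi$: a translation near each $a_j$, and the identity away from these
points. Each $\varphi$ lifts to the local isomorphism from $Y_a$ to $Y_{a'}$
given by
$$
x\mapsto\varphi(x),\qquad
w_j\mapsto w_j\Bigl(\frac{\varphi(x)-a'_j}{x-a_j}\Bigr)^{1/d}.
$$
These lifts preserve the $u_j$. So their Kodaira--Spencer cocycle is the image
under $\sigma$ of the cocycle of the pointed lines.

\medskip

{\bf Claim 2.} $\kappa$ is injective.

As $f_*\hol_{X_a}=\hol_{\PP^1}$, the differential of $f$ gives a map
$f_*T_{X_a}\to T_{\PP^1}$. Its image lies in $\Theta$, because the fibre over
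each $a_j$ has a multiple component, along which $df$ vanishes. This map is a
left inverse of $\sigma$, and the claim follows.

\medskip

Fixing three of the $a_j$, we thus obtain a family of dimension
$h^1(\Theta)=k$ with injective Kodaira--Spencer map.

It remains to prove 2). The canonical bundle of $\PP^1\times\PP^{N-1}$ has no
$H^1$. Hence $H^0(K_{X_a})$ is spanned by the products $PQ$, where
$P\in H^0(\hol_{\PP^1}(k))$ and $Q\in H^0(\hol_{\PP^{N-1}}(k))$. Let
$\zeta\in H^1(\Theta)$. The class
$\kappa(\zeta)P\in H^1(T_{X_a}\otimes f^*\hol(k))$ is the image of
$$
\zeta P\in H^1(\PP^1,\Theta(k))=H^1(\PP^1,\hol(-1))=0 .
$$
Therefore $\kappa(\zeta)PQ=0$ in
$H^1(T_{X_a}\otimes K_{X_a})=H^1(\Omega^{n-1}_{X_a})$. By Griffiths' formula the
derivative of $a\mapsto H^{n,0}(X_a)$ vanishes at every $a$, so this map is
locally constant. \qed

\end{document}
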